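\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{hyp}[definition]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title{Smooth Converse Lyapunov Theorems for\\ Stochastic Functional Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nonlinear stochastic functional differential equation with finite delay is uniformly globally asymptotically stable in probability if and only if it has a Lyapunov--Krasovskii functional of class $C^{1,2}$ away from the origin. The coefficients need only be Lipschitz on bounded sets in the supremum norm, and the noise may be degenerate and delayed. For globally Lipschitz coefficients we characterize moment exponential stability in the same way. The main tool is the uniform approximation of value functionals by classical supersolutions.
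\end{abstract}

\section{Introduction}

Consider the stochastic functional differential equation (SFDE)
\begin{equation}\label{state}
\begin{cases}
dX^{\phi,a}(t)=f(X^{\phi,a}_t,a(t))\,dt+g(X^{\phi,a}_t,a(t))\,dW(t), & t\geq0,\\
X^{\phi,a}_0=\phi\in\cC .
\end{cases}
\end{equation}
Here $r>0$ is the delay, $\cC=C([-r,0];\R^n)$ carries the supremum norm $\|\cdot\|$, and $X_t(\theta)=X(t+\theta)$ is the segment of $X$ at time $t$. The process $W$ is an $m$-dimensional Wiener process, and $a(\cdot)$ is a progressively measurable disturbance with values in a Polish space $A$. It can represent an unknown time-varying delay, for instance, and it disappears when $A$ is a point. The coefficients vanish at $\phi=0$ and are Lipschitz on bounded subsets of $\cC$.

Stability of the zero solution is usually proved by finding a functional $V$ such that
\begin{equation}\label{LK}
\alpha_1(|\phi(0)|)\leq V(\phi)\leq\alpha_2(\|\phi\|),\qquad
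\cL^aV(\phi)\leq-\alpha_3(\|\phi\|),\qquad \phi\neq0,\ a\in A,
\end{equation}
where the $\alpha_i$ are comparison functions and
\begin{equation}\label{gen}
\cL^aV(\phi)=\partial_tV(\phi)+f(\phi,a)\cdot\partial_xV(\phi)
+\tfrac12\mathrm{Tr}\big[gg^\top(\phi,a)\,\partial_{xx}V(\phi)\big].
\end{equation}
The symbols $\partial_t$ and $\partial_x,\partial_{xx}$ denote the horizontal and vertical derivatives of functional It\^o calculus \cite{dupire,cont}. This article answers the converse question: does every stable equation have a functional which satisfies (\ref{LK}) and is smooth enough for (\ref{gen}) and It\^o's formula to make sense?

For ordinary differential equations, smooth converse theorems are due to Kurzweil \cite{kur56}, and to Lin, Sontag and Wang \cite{lsw} in the presence of disturbances. For deterministic delay equations, converse theorems go back to Krasovskii \cite{kra}. General versions, with Lipschitz functionals and Dini-type derivatives, were proved by Karafyllis \cite{kar} and by Pepe and Karafyllis \cite{pk}.

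Less is known for stochastic equations, even without delay. The converse theorem of Kushner \cite{kus67} does not assert smoothness. Those of Khasminskii \cite[Chapter 5]{kha} require either nondegenerate noise, or exponential stability and coefficients with two bounded derivatives. The lack of a general smooth converse theorem was recently pointed out by Moldenhauer, Ne\v{s}i\'c, Granzotto, Postoyan and Teel \cite{mol}.

For SFDEs there is a large literature on sufficient conditions; see Kushner \cite{kus68}, Mao \cite{mao}, Shaikhet \cite{sha} and Nguyen and Yin \cite{ny}. In the converse direction, Yurchenko and Yasynskyy \cite{yy} studied the existence of functionals under stability in probability, and Briat \cite{bri} constructed quadratic functionals for linear equations that are exponentially stable in mean square. To our knowledge, no earlier result gives a differentiable functional for general nonlinear SFDEs.

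The difficulty is regularization. There is no Lebesgue measure on $\cC$ with which to mollify, and $\cC$ has no smooth bump function in the Fr\'echet sense \cite{kur54}. Approximations are available in the theory of path-dependent partial differential equations, but those of Ekren, Touzi and Zhang \cite{etz} are only piecewise smooth and need nondegeneracy, while the cylindrical approximations of Cosso, Gozzi, Rosestolato and Russo \cite{cgrr} converge pointwise. Inequality (\ref{LK}) must hold at all histories, however irregular.

Our main results are the following. Theorem \ref{main} states that uniform global asymptotic stability in probability is equivalent to the existence of $V\in C(\cC)\cap C^{1,2}(\cC\setminus\{0\})$ satisfying (\ref{LK}). It needs no growth, smoothness or nondegeneracy assumption. Theorem \ref{exp} is the corresponding result for $p$-th moment exponential stability, for every $p>0$. In the lower bound of (\ref{LK}) we can replace $|\phi(0)|$ by the maximum of $|\phi|$ over $[-r_0,0]$, for any $r_0<r$. Theorem \ref{sharp} shows that $r_0=r$ is impossible. The regularization has three parts.

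(a) We separate the current state from the history which the coefficients read, and let an adversary record that history with a small error. The resulting value functional can be mollified in the current state alone. This is a version for paths of Krylov's method of shaking the coefficients \cite{kry}.

(b) To gain regularity in time, we hide the path in a thin tube on a short interval containing the present. We take the worst case over the tube and average over the position of the interval. The error of this operation is dominated by the additional decrease that it produces, uniformly over all histories (Lemma \ref{window}). This is the main new step.

(c) Approximations on different balls are glued by a regularized minimum, as in Richberg's method \cite{ric}. Histories with large past values are handled by a penalty that has no vertical derivative.

Both (b) and (c) use functionals which contain a supremum, but do not react to it at the moments when it is updated. The same principle underlies the smooth gauge functional of Zhou \cite{zhou}.

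The article is organized as follows. Section 2 contains the notation, the functional It\^o formula and the penalty in (c). Section 3 gives a dynamic programming principle (DPP). Parts (a) and (b) are carried out in Section 4, and part (c) in Section 5. The converse theorems are proved in Section 6.

\section{Preliminary work}

2.1. \emph{Notations and spaces}. Let $B_R=\{\phi\in\cC:\|\phi\|\leq R\}$, and let $\|\phi\|_{r_0}=\max_{[-r_0,0]}|\phi|$ for $0\leq r_0\leq r$. A \emph{path} is a continuous map $\omega:[-r,T]\to\R^n$, and $\omega_t\in\cC$, $0\leq t\leq T$, are its segments. For $\phi\in\cC$ put
$$
\bar\phi(\theta)=\phi(\theta\wedge0),\quad\theta\geq-r;\qquad S_t\phi=\bar\phi_t,\quad t\geq0 .
$$
We write $\pi_\varepsilon$ for the projection of $\R^n$ onto $\{|x|\leq\varepsilon\}$. Both $\pi_\varepsilon$ and $I-\pi_\varepsilon$ are $1$-Lipschitz. The symbol $\nabla$ always refers to a variable in $\R^n$.

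Let $BUC$ denote the bounded uniformly continuous functions, and $UC$ the functionals on $\cC$ which are bounded and uniformly continuous on every ball. Put
$$
\cR=\Big\{G\in UC:\ \lim_{t\downarrow0}\sup_{\phi\in B_R}|G(S_t\phi)-G(\phi)|=0\ \text{ for every }R\Big\}.
$$
Finally, $\mathcal P$ is the set of continuous $\alpha:[0,\infty)\to[0,\infty)$ which vanish exactly at $0$, and $\mathcal K_\infty$ consists of its strictly increasing unbounded members.

\medskip
\noindent 2.2. \emph{Functional It\^o formula}. We use a strong notion of smoothness, of the kind found in Kim's invariant differentiability \cite{kim} and in \cite{sha}. It covers the usual Krasovskii functionals, such as $v_0(\phi(0))+\int_{-r}^0v_1(\theta,\phi(\theta))d\theta$ with smooth $v_0,v_1$.

\begin{definition}\label{smooth}
Let $\cO\subset\cC$ be open. We say $V\in C^{1,2}(\cO)$ if, for every $\phi^0\in\cO$, there are an open neighborhood $N$ of $(\phi^0(0),\phi^0)$ in $\R^n\times\cO$ and continuous functions $v,\dot v$ on $N$ such that:
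\begin{description}
\item{(i)} $V(\phi)=v(\phi(0),\phi)$ whenever $(\phi(0),\phi)\in N$;
\item{(ii)} $\nabla v$ and $\nabla^2v$ exist and are continuous on $N$;
\item{(iii)} $v(x,\omega_T)-v(x,\omega_0)=\int_0^T\dot v(x,\omega_t)\,dt$ for every $x$ and every path $\omega$ with $(x,\omega_t)\in N$ for all $t\in[0,T]$.
\end{description}
The values of $\dot v,\nabla v,\nabla^2v$ at $(\phi(0),\phi)$ are denoted by $\partial_tV(\phi),\partial_xV(\phi),\partial_{xx}V(\phi)$.
\end{definition}

By (iii), $\partial_tV(\phi)$ is the right derivative of $V(S_t\phi)$ at $t=0$, that is, the horizontal derivative of \cite{dupire}.

\begin{lemma}\label{ito}
The derivatives of $V\in C^{1,2}(\cO)$ do not depend on the choice of $v$. If $X_0\in\cO$ and $(X(t))_{t\geq0}$ is a continuous semimartingale, then, until $X_t$ leaves $\cO$,
$$
dV(X_t)=\partial_tV(X_t)\,dt+\partial_xV(X_t)\cdot dX(t)+\tfrac12\mathrm{Tr}\big[\partial_{xx}V(X_t)\,d\langle X\rangle(t)\big].
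$$
\end{lemma}
\begin{proof}
Suppose first that $(X(t),X_t)$ stays in one set $N$. Its trajectory over a compact time interval is compact. Hence, for sufficiently fine partitions,
$$
V(X_{t_{i+1}})-V(X_{t_i})=\int_{t_i}^{t_{i+1}}\dot v(X(t_{i+1}),X_s)\,ds+v(X(t_{i+1}),X_{t_i})-v(X(t_i),X_{t_i}).
$$
Expand the last difference to second order. By continuity and compactness, the remainder is $o(|X(t_{i+1})-X(t_i)|^2)$ uniformly in $i$. Summing and passing to the limit in probability gives the formula.

Apply it to $X(t)=\phi(0)+bt+\Sigma W(t)$ with constant $b,\Sigma$. By uniqueness of the semimartingale decomposition, $V$ determines $\dot v+b\cdot\nabla v+\frac12\mathrm{Tr}[\Sigma\Sigma^\top\nabla^2v]$ at $(\phi(0),\phi)$ for all $b,\Sigma$. This proves the first assertion. In the general case, cover the trajectory by finitely many sets $N$ and use one of them on each interval of the partition. The leading terms of the expansion do not depend on this choice.
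\end{proof}

If $V_1,\dots,V_k\in C^{1,2}(\cO)$ and $M\in C^2(\R^k)$ is concave, the definition and the chain rule show that $M(V_1,\dots,V_k)\in C^{1,2}(\cO)$ and
\begin{equation}\label{chain}
\cL^aM(V_1,\dots,V_k)\leq\sum_i\partial_iM(V_1,\dots,V_k)\,\cL^aV_i .
\end{equation}

\medskip
\noindent 2.3. \emph{The functional $I_\Gamma$}. For $R>0$ let $\cO_R=\{\phi\in\cC:|\phi(0)|<R\}$, and let $\mathcal G_R$ be the set of continuous $\Gamma:[0,\infty)\to[0,\infty)$ that vanish on $[0,R]$. Define
$$
I_\Gamma(\phi)=\int_0^r\Gamma(\|S_s\phi\|)\,ds .
$$

\begin{lemma}\label{penalty}
{\rm(i)} If $\Gamma\in\mathcal G_R$, then $I_\Gamma\in C^{1,2}(\cO_R)$, its vertical derivatives vanish, and $\partial_tI_\Gamma(\phi)=-\Gamma(\|\phi\|)$.

{\rm(ii)} Given $G\in\cR$ and $R,\epsilon>0$, there is $\Gamma\in\mathcal G_R$ with the following property. For every $\phi\in\cO_R$ there is $\phi'\in B_{2R}$ with $\phi'(0)=\phi(0)$ and $|G(\phi)-G(\phi')|\leq\epsilon+I_\Gamma(\phi)$.
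\end{lemma}
\begin{proof}
(i) Let $|\omega(t)|<R$ on $[0,T]$. The numbers $\|S_s\omega_t\|$ and $\|S_{t+s}\omega_0\|$ are equal as soon as one of them is at least $R$. Hence $I_\Gamma(\omega_t)=\int_t^\infty\Gamma(\|S_s\omega_0\|)ds$, which has derivative $-\Gamma(\|\omega_t\|)$. Take $v(x,\phi)=I_\Gamma(\phi)$ in Definition \ref{smooth}.

(ii) Since $G\in\cR$, for $j\geq2$ there is $K_j$ such that $|G\circ S_t-G|\leq2^{-j}\epsilon+K_jt$ on $B_{(j+1)R}$ for all $t\geq0$. Choose $\Gamma\in\mathcal G_R$ with $\Gamma\geq K_j$ on $[jR,(j+1)R]$.

For $\phi\in\cO_R$ the function $s\mapsto\|S_s\phi\|$ is continuous and nonincreasing, and it is less than $R$ at $s=r$. Let $s_j$ be the first time at which it is at most $jR$. Then $s_j=0$ for large $j$, and $\phi'=S_{s_2}\phi$ satisfies
$$
|G(\phi)-G(\phi')|\leq\sum_{j\geq2}|G(S_{s_j}\phi)-G(S_{s_{j+1}}\phi)|
\leq\epsilon+\sum_{j\geq2}K_j(s_j-s_{j+1})\leq\epsilon+I_\Gamma(\phi).\qedhere
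$$
\end{proof}

\section{A DPP for the disturbed equation}

We work on the canonical Wiener space with its completed natural filtration $(\mathcal F_t)$. Suprema over $a(\cdot)$ are taken over all progressively measurable $A$-valued processes.

\begin{hyp}\label{hyp}
\begin{description}
\item{(i)} The maps $f:\cC\times A\to\R^n$ and $g:\cC\times A\to\R^{n\times m}$ are Borel, and $f(0,a)=0$, $g(0,a)=0$. For every $R$ there is $L_R$ such that
$$
|f(\phi,a)-f(\psi,a)|+|g(\phi,a)-g(\psi,a)|\leq L_R\|\phi-\psi\|,\qquad\phi,\psi\in B_R,\ a\in A.
$$
\item{(ii)} The constant $L_R$ does not depend on $R$.
\end{description}
\end{hyp}

Part (i) is assumed throughout, and part (ii) only where stated. Equation (\ref{state}) has a unique strong solution $X=X^{\phi,a}$ up to explosion. We shall use the following standard consequences of the Burkholder--Davis--Gundy and Gronwall inequalities (see \cite[Chapter 5]{mao}). For $\phi,\psi\in B_R$ and all $a(\cdot)$,
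\begin{gather}
P\Big(\sup_{0\leq s\leq t}|X^{\phi,a}(s)-\phi(0)|\geq\delta\Big)\leq C_{R,\delta}\,t^2,\label{E1}\\
\E\sup_{t\leq T\wedge\tau_R}\|X_t^{\phi,a}-X_t^{\psi,a}\|^2\leq C_{R,T}\|\phi-\psi\|^2,\label{E2}
\end{gather}
where $\tau_R$ is the first time at which one of the two segments leaves $B_R$. The supremum in (\ref{E1}) dominates $\|X_t-S_t\phi\|$. Under Hypothesis \ref{hyp} (ii), for every $p>0$,
\begin{equation}\label{E3}
\E\sup_{t\leq T}\|X_t^{\phi,a}-X_t^{\psi,a}\|^p\leq C_{p,T}\|\phi-\psi\|^p,\qquad\phi,\psi\in\cC.
\end{equation}

\begin{lemma}\label{dpp}
Assume that no solution explodes. Let $q,c\in UC$ be nonnegative, put $\Lambda(t)=\int_0^tq(X_s)ds$, and define
$$
J(\phi,a(\cdot))=\E\int_0^\infty e^{-\Lambda(s)}c(X_s)\,ds,\qquad U(\phi)=\sup_{a(\cdot)}J(\phi,a(\cdot)).
$$
Suppose that the functionals $J(\cdot,a(\cdot))$ are uniformly bounded and uniformly equicontinuous on every ball. Then $U\in UC$ and, for $t\geq0$,
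\begin{equation}\label{DPP}
U(\phi)=\sup_{a(\cdot)}\E\Big[\int_0^te^{-\Lambda(s)}c(X_s)\,ds+e^{-\Lambda(t)}U(X_t)\Big].
\end{equation}
Moreover, $U\in\cR$ if $c$ and $U$ are bounded, or if they have polynomial growth and Hypothesis \ref{hyp} (ii) holds.
\end{lemma}
\begin{proof}
Clearly $U\in UC$. We may take $a(\cdot)$ progressive for the uncompleted filtration. Freezing the Wiener path on $[0,t]$ then turns $a(t+\cdot)$ into a disturbance $a^t(\cdot)$ for $W(t+\cdot)-W(t)$. By pathwise uniqueness and independence of increments (the pseudo-Markov property, see \cite{ctt}),
$$
J(\phi,a(\cdot))=\E\Big[\int_0^te^{-\Lambda(s)}c(X_s)\,ds+e^{-\Lambda(t)}J(X_t,a^t(\cdot))\Big].
$$
This gives ``$\leq$'' in (\ref{DPP}). By separability and equicontinuity, $\cC$ has a countable Borel partition such that a single disturbance is $\epsilon$-optimal on each cell. Switching at time $t$ to the disturbance of the cell containing $X_t$ gives ``$\geq$''.

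As $t\downarrow0$, the bracket in (\ref{DPP}) minus $U(S_t\phi)$ tends to $0$ in probability, uniformly in $\phi\in B_R$ and $a(\cdot)$, by (\ref{E1}). Under either additional condition it is bounded in $L^2$. Hence $U\in\cR$.
\end{proof}

\section{Classical supersolutions: Approximation theorem}

\begin{theorem}\label{approx}
Suppose that $f,g$ are bounded and satisfy Hypothesis \ref{hyp} (i), (ii). Let $\lambda>0$, $0\leq c\in BUC(\cC)$ and
$$
U(\phi)=\sup_{a(\cdot)}\E\int_0^\infty e^{-\lambda t}c(X^{\phi,a}_t)\,dt .
$$
For every $\epsilon>0$ there is $V\in C^{1,2}(\cC)\cap\cR$ with bounded derivatives such that
$$
|V-U|\leq\epsilon,\qquad\cL^aV-\lambda V+c\leq0\qquad\text{on }\cC,\text{ for all }a\in A.
$$
\end{theorem}

By Lemma \ref{ito}, every bounded classical supersolution lies above $U$. The theorem therefore identifies $U$ as their infimum, a duality of the type proved by Fleming and Vermes \cite{fv} for equations without delay.

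\begin{proof}
By (\ref{E3}), $U\in BUC(\cC)$. The constant in (\ref{E1}) is now independent of $R$, so the proof of Lemma \ref{dpp} gives
\begin{equation}\label{Ushift}
\lim_{t\downarrow0}\sup_{\cC}|U\circ S_t-U|=0 .
\end{equation}
Fix $\kappa>0$. We shall choose parameters $\varepsilon$, $\delta$ and $h$, in this order.

\medskip
\emph{Step 1. Shaking the recorded history.} Let $N_\varepsilon=\{(x,\phi):|x-\phi(0)|\leq\varepsilon\}$. Given $(x,\phi)\in N_\varepsilon$, a disturbance $a(\cdot)$ and a continuous adapted $\R^n$-valued process $\zeta$ with $\zeta(0)=0$, consider
\begin{equation}\label{shaken}
\begin{cases}
Z(t)=x+\int_0^tf(Y_s,a(s))\,ds+\int_0^tg(Y_s,a(s))\,dW(s),\\
Y(t)=Z(t)+\pi_\varepsilon\big(\phi(0)-x+\zeta(t)\big),\qquad Y_0=\phi .
\end{cases}
\end{equation}
This is a Lipschitz SFDE for $Y$ with a bounded continuous forcing term, so it has a unique solution. Define
$$
U^\varepsilon(x,\phi)=\sup_{a(\cdot),\,\zeta}\E\int_0^\infty e^{-\lambda t}c(Y_t)\,dt .
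$$
Let $Y'$ correspond to $(x',\phi')$ and the same $a(\cdot),\zeta$. Gronwall's inequality gives
$$
\E\sup_{t\leq T}\|Y_t-X^{\phi,a}_t\|^2\leq C_T\varepsilon^2,\qquad
\E\sup_{t\leq T}\|Y_t-Y'_t\|^2\leq C_T\big(|x-x'|^2+\|\phi-\phi'\|^2\big).
$$
Thus the payoffs are uniformly equicontinuous, and we can fix $\varepsilon$ so that $|U^\varepsilon(x,\phi)-U(\phi)|\leq\kappa$. Extend $U^\varepsilon$ to $\R^n\times\cC$ by replacing $x$ with $\phi(0)+\pi_\varepsilon(x-\phi(0))$. The extension is in $BUC$ and satisfies the same bound.

Suppose that $|\phi(0)-x+\zeta(t)|\leq\varepsilon$ at a given time $t$. Then this vector equals $Y(t)-Z(t)$. Continuing $\zeta$ by $\zeta(t)+\zeta'(\cdot-t)$ therefore restarts (\ref{shaken}) from $(Z(t),Y_t)$ with the process $\zeta'$. The switching argument of Lemma \ref{dpp} yields
\begin{equation}\label{superdpp}
U^\varepsilon(x,\phi)\geq\E\Big[\int_0^te^{-\lambda s}c(Y_s)\,ds+e^{-\lambda t}U^\varepsilon(Z(t),Y_t)\Big].
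\end{equation}

\medskip
\emph{Step 2. Mollification in the current state.} Let $\eta_0$ be the standard mollifier of radius $\varepsilon/4$ on $\R^n$. With
$\mathcal M^{\phi,a}=f(\phi,a)\cdot\nabla+\frac12\mathrm{Tr}[gg^\top(\phi,a)\nabla^2]$, define
\begin{align*}
F(x,\phi)&=\int\eta_0(x-y)\,U^\varepsilon(y,\phi)\,dy,\\
H(x,\phi)&=\sup_{a\in A}\mathcal M^{\phi,a}F(x,\phi)-\lambda F(x,\phi)+c(\phi).
\end{align*}
Then $F,\nabla F,\nabla^2F,H$ are in $BUC(\R^n\times\cC)$, and $|F(x,\phi)-U(\phi)|\leq\kappa$. We claim that
\begin{equation}\label{mono}
t\mapsto F(x,\omega_t)+\int_0^tH(x,\omega_s)\,ds\quad\text{is nonincreasing on }[0,T]
\end{equation}
for every path with $|\omega(t)-x|\leq\varepsilon/4$ on $[0,T]$.

Fix $a\in A$ and put $\xi(t)=\int_0^tf(\omega_s,a)ds+\int_0^tg(\omega_s,a)dW(s)$. For $|y-x|\leq\varepsilon/4$, start (\ref{shaken}) at $(y,\omega_0)$ with the constant disturbance $a$ and
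$$
\zeta(t)=\pi_\varepsilon\big(\omega(t)-y-\xi(t)\big)-(\omega(0)-y).
$$
By uniqueness, $(Z,Y)=(y+\xi,\omega)$ until $|\xi|$ reaches $\varepsilon/2$. This happens before time $t$ with probability $O(t^2)$. Hence (\ref{superdpp}) gives, for small $t$ and with $C$ independent of $y$,
$$
U^\varepsilon(y,\omega_0)\geq\int_0^te^{-\lambda s}c(\omega_s)\,ds+e^{-\lambda t}\,\E\, U^\varepsilon(y+\xi(t),\omega_t)-Ct^2 .
$$
The process $\xi$ does not depend on $y$. Integrating against $\eta_0(x-y)$, we get the same inequality for $F$ at the point $x$. The classical It\^o formula for the fixed function $F(\cdot,\omega_t)$ gives
$$
\E F(x+\xi(t),\omega_t)=F(x,\omega_t)+t\,\mathcal M^{\omega_0,a}F(x,\omega_0)+o(t).
$$
Since $a$ is arbitrary, the upper right Dini derivative of $F(x,\omega_t)$ at $t=0$ is at most $-H(x,\omega_0)$. The argument applies at every starting time in $[0,T)$. The function in (\ref{mono}) is continuous, so the claim follows.

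\medskip
\emph{Step 3. Regularization in time.} Choose $0<\delta\leq\varepsilon/4$ such that
\begin{equation}\label{modulus}
|F(x,\phi)-F(x,\psi)|\vee|H(x,\phi)-H(x,\psi)|\leq\kappa\qquad\text{whenever }\|\phi-\psi\|\leq2\delta .
\end{equation}
For every $h\in(0,r)$, Lemma \ref{window} below provides $w,\dot w\in BUC(N_\delta)$ such that
\begin{gather}
w(x,\omega_T)-w(x,\omega_0)=\int_0^T\dot w(x,\omega_t)\,dt\quad\text{if }(x,\omega_t)\in N_\delta\text{ on }[0,T],\label{w1}\\
\dot w+H+\frac1h|w-F|\leq4\kappa,\label{w2}\\
|w-F|(x,\phi)\leq\kappa+h\sup|H|+\sup_{s\leq h}|F(x,S_s\phi)-F(x,\phi)|.\label{w3}
\end{gather}
By (\ref{w3}), (\ref{Ushift}) and $|F-U|\leq\kappa$, we have $|w-F|\leq4\kappa$ on $N_\delta$ for all small $h$.

\medskip
\emph{Step 4. Conclusion.} Let $\eta$ be the standard mollifier of radius $\delta/2$. On the open set $\{|x-\phi(0)|<\delta/2\}$ define
$$
v(x,\phi)=\int\eta(x-z)\,w(z,\phi)\,dz,\qquad\dot v(x,\phi)=\int\eta(x-z)\,\dot w(z,\phi)\,dz,
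$$
and put $V_0(\phi)=v(\phi(0),\phi)$. By (\ref{w1}), $V_0\in C^{1,2}(\cC)$. It is uniformly continuous and has bounded derivatives, so $V_0\in\cR$. Also $|V_0-U|\leq5\kappa$.

For fixed $\phi$ and $a$, the operator $\mathcal M^{\phi,a}$ has constant coefficients and commutes with convolution. Thus, with $x=\phi(0)$,
$$
\cL^aV_0(\phi)=\int\eta(x-z)\big(\dot w+\mathcal M^{\phi,a}F\big)(z,\phi)\,dz
+\int(\mathcal M^{\phi,a}\eta)(x-z)\,(w-F)(z,\phi)\,dz .
$$
We have $|\mathcal M^{\phi,a}\eta|\leq K(|\nabla\eta|+|\nabla^2\eta|)$, where $K$ depends only on the bounds of $f$ and $g$. By (\ref{w2}) and the definition of $H$,
$$
\cL^aV_0\leq4\kappa+\lambda(U+\kappa)-c+4\kappa\int\Big(K(|\nabla\eta|+|\nabla^2\eta|)-\frac\eta h\Big)^+dy .
$$
The derivatives of $\eta$ vanish wherever $\eta$ does, so the last integral tends to $0$ with $h$ by dominated convergence. Fix a small $h$ for which it is at most $1$. Then $\cL^aV_0-\lambda V_0+c\leq(8+6\lambda)\kappa$. The functional $V=V_0+(8/\lambda+6)\kappa$ has the required properties if $(11+8/\lambda)\kappa\leq\epsilon$.
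\end{proof}

We now prove the lemma used in Step 3. It is purely deterministic.

\begin{lemma}\label{window}
Let $F,H\in BUC(\R^n\times\cC)$ satisfy (\ref{modulus}), and suppose that (\ref{mono}) holds whenever $|\omega(t)-x|\leq\delta$ on $[0,T]$. Then for every $h\in(0,r)$ there are $w,\dot w\in BUC(N_\delta)$ satisfying (\ref{w1})--(\ref{w3}).
\end{lemma}
\begin{proof}
\emph{Step 1. Construction.} Put $Q_x(y)=y-\pi_\delta(y-x)$. This map is $1$-Lipschitz in each variable, $|Q_x(y)-y|\leq\delta$, and
\begin{equation}\label{flat}
Q_x(y)=x\qquad\text{if }|y-x|\leq\delta .
\end{equation}
For $(x,\phi)\in N_\delta$ and $b\in[0,h]$, let $\mathcal T(x,\phi,b)$ be the set of continuous $\psi:[-r,\infty)\to\R^n$ such that
$$
\psi=\phi\ \text{ on }[-r,-b],\qquad|\psi(\theta)-Q_x(\bar\phi(\theta))|\leq\delta\ \text{ for all }\theta\geq-r .
$$
This set is convex, contains $\bar\phi$ and increases with $b$. Its members satisfy $|\psi-\bar\phi|\leq2\delta$ everywhere, and $|\psi(t)-x|\leq\delta$ for $t\geq0$. For $G\in\{F,H\}$ and $b,s\in[0,h]$ define
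$$
G^*(x,\phi;b,s)=\sup\{G(x,\psi_s):\psi\in\mathcal T(x,\phi,b)\}.
$$

If $b>0$, every $\psi\in\mathcal T(x,\phi,b)$ is a uniform limit of paths $\bar\phi+\chi(\psi-\bar\phi)\in\mathcal T(x,\phi,b')$ with $b'<b$, where $\chi$ is a cutoff function. Hence $G^*$ is lower semicontinuous in $(b,s)$, and in particular Borel.

Given $\psi\in\mathcal T(x,\phi,b)$ and $(x',\phi')\in N_\delta$, let $\psi'(\theta)$ be the projection of $(\psi+\bar\phi'-\bar\phi)(\theta)$ onto the closed ball of radius $\delta$ about $Q_{x'}(\bar\phi'(\theta))$. Then $\psi'\in\mathcal T(x',\phi',b)$ and $|\psi'-\psi|\leq3\|\phi-\phi'\|+|x-x'|$. Hence $G^*$ is uniformly continuous in $(x,\phi)$, uniformly in $(b,s)$.

Omitting the arguments $(x,\phi)$, set
\begin{gather*}
\Psi(b,s)=F^*(b,s)+\int_0^sH^*(b,s')\,ds',\\
w=\frac1h\int_0^h\Psi(b,h-b)\,db,\qquad
\dot w=\frac1h\Big[\Psi(0,h)-\Psi(h,0)-\int_0^hH^*(b,0)\,db\Big].
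\end{gather*}
Then $w,\dot w\in BUC(N_\delta)$. By (\ref{modulus}),
\begin{equation}\label{star}
0\leq G^*(b,s)-G(x,S_s\phi)\leq\kappa,
\end{equation}
which gives (\ref{w3}).

\medskip
\emph{Step 2. Proof of (\ref{w1}).} Let $|\omega(t)-x|\leq\delta$ on $[0,T]$. Take $\tau\leq\sigma\leq\tau+h$ and $t\in[\tau,\sigma]\cap[0,T]$. Translate the members of $\mathcal T(x,\omega_t,t-\tau)$ to $[t-r,\infty)$, and extend them by $\omega$ on $[-r,t-r]$. Since $h<r$, we obtain exactly the continuous $\psi$ with
$$
\psi=\omega\ \text{ on }[-r,\tau],\qquad|\psi(\theta)-Q_x(\omega(\theta\wedge t))|\leq\delta\ \text{ for all }\theta\geq-r .
$$
By (\ref{flat}), this set does not depend on $t$. Neither, therefore, does
$$
\Phi_G(\tau,\sigma):=G^*(x,\omega_t;t-\tau,\sigma-t),
$$
which is the supremum of $G(x,\psi_\sigma)$ over the set. In this notation,
$$
h\,w(x,\omega_t)=\int_{t-h}^t\Phi_F(\tau,\tau+h)\,d\tau+\iint_{\tau\leq t\leq\sigma\leq\tau+h}\Phi_H(\tau,\sigma)\,d\tau\,d\sigma .
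$$
For $\tau\leq T$ and $\sigma\geq0$ we have
$\mathbf 1_{\{\tau\leq T\leq\sigma\}}-\mathbf 1_{\{\tau\leq0\leq\sigma\}}=\mathbf 1_{\{\tau>0\}}-\mathbf 1_{\{\sigma<T\}}$.
By Fubini's theorem, $h\,w(x,\omega_T)-h\,w(x,\omega_0)$ equals
$$
\int_0^T\Big[\Phi_F(t,t+h)-\Phi_F(t-h,t)+\int_t^{t+h}\Phi_H(t,\sigma)\,d\sigma-\int_{t-h}^t\Phi_H(\tau,t)\,d\tau\Big]dt .
$$
The integrand is $h\,\dot w(x,\omega_t)$.

\medskip
\emph{Step 3. Proof of (\ref{w2}).} Put
$$
\Theta(b,s)=F^*(b,s)+\int_0^s\big(H(x,S_{s'}\phi)-\kappa\big)\,ds' .
$$
This function is nondecreasing in $b$. It is nonincreasing in $s$, because (\ref{mono}) applies to every $\psi\in\mathcal T(x,\phi,b)$ and $H(x,\psi_s)\geq H(x,S_s\phi)-\kappa$. Hence all its values lie in the interval $[\Theta(0,h),\Theta(h,0)]$. Let $\Delta$ be the length of this interval.

We have $\Theta(0,0)=F(x,\phi)$, and (\ref{star}) gives $0\leq\Psi-\Theta\leq2\kappa h$ and $H^*(b,0)\geq H(x,\phi)$. Consequently
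$$
|w-F|\leq\Delta+2\kappa h,\qquad h\,\dot w\leq-\Delta+2\kappa h-hH .
$$
Adding the two inequalities gives (\ref{w2}).
\end{proof}

\section{Classical supersolutions: Smoothing theorem}

We return to coefficients that satisfy only Hypothesis \ref{hyp} (i). The errors must now be controlled both at the origin and at infinity.

\begin{theorem}\label{smoothing}
Assume that no solution explodes. Let $U\in\cR$ and $\ell\in UC$ be nonnegative, and suppose that for every $R$,
\begin{equation}\label{diss}
\limsup_{t\downarrow0}\ \sup_{\phi\in B_R,\,a(\cdot)}\frac1t\Big(\E\Big[U(X_t)+\int_0^t\ell(X_s)\,ds\Big]-U(\phi)\Big)\leq0 .
\end{equation}
Then for all $\rho_1\in\mathcal K_\infty$ and $\rho_2\in\mathcal P$ there is $V\in C(\cC)\cap C^{1,2}(\cC\setminus\{0\})$ such that, for $\phi\neq0$ and $a\in A$,
$$
U(\phi)\leq V(\phi)\leq U(\phi)+\rho_1(\|\phi\|),\qquad\cL^aV(\phi)\leq-\ell(\phi)+\rho_2(\|\phi\|).
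$$
\end{theorem}

We first treat a single ball.

\begin{lemma}\label{ball}
Under these assumptions, for all $R,\epsilon>0$ there is $V\in C^{1,2}(\cC)\cap\cR$ with bounded derivatives such that $|V-U|\leq\epsilon$ and $\cL^aV\leq-\ell+\epsilon$ on $B_R$, for all $a\in A$.
\end{lemma}
\begin{proof}
Let a tilde denote composition with $\phi\mapsto\pi_{R+1}\circ\phi$. Then $\tilde f,\tilde g$ are bounded and globally Lipschitz, and $\tilde U,\tilde\ell\in BUC(\cC)$. Let $\tilde X$ solve (\ref{state}) with coefficients $\tilde f,\tilde g$. For $\phi\in B_R$, outside an event of probability $O(t^2)$, the segments of $X$ and $\tilde X$ coincide and stay in $B_{R+1}$ on $[0,t]$. Since $U,\ell\geq0$, (\ref{diss}) gives
$$
\E\Big[\tilde U(\tilde X_t)+\int_0^t\tilde\ell(\tilde X_s)\,ds\Big]\leq U(\phi)+t\,\varpi(t),\qquad t\geq0,\ \phi\in B_R,
$$
where $\varpi$ is bounded and nondecreasing, $\varpi(0+)=0$, and $\varpi$ does not depend on $\phi$ or $a(\cdot)$. Multiply by $\lambda e^{-\lambda t}$ and integrate. As $\lambda\to\infty$, uniformly on $B_R$,
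$$
U_\lambda(\phi):=\sup_{a(\cdot)}\E\int_0^\infty e^{-\lambda t}(\lambda\tilde U+\tilde\ell)(\tilde X_t)\,dt\leq U(\phi)+o(1/\lambda).
$$
On the other hand, $U_\lambda\geq U-o(1)$ uniformly on $B_R$, by (\ref{E1}) and $U\in\cR$. Fix $\lambda\geq1$ such that $U-\epsilon/2\leq U_\lambda\leq U+\epsilon/(2\lambda)$ on $B_R$. Apply Theorem \ref{approx} to $U_\lambda$ with accuracy $\epsilon/(2\lambda)$. On $B_R$, the resulting $V$ satisfies $|V-U|\leq\epsilon$ and $\cL^aV\leq\lambda(V-U)-\ell\leq\epsilon-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothing}]
\emph{Step 1. Approximations at each scale.} For $k\in\mathbb Z$ let $R_k=2^k$, and let $\mu_k>0$ be the minimum of $\rho_2$ on $[R_{k-2},R_{k+1}]$. Take a smooth $\chi:\R^n\to[0,1]$ with $\chi(x)=0$ for $|x|\leq\frac12$ and $\chi(x)=1$ for $|x|\geq\frac34$, and put $\chi_k(\phi)=\chi(\phi(0)/R_k)$. Choose $\gamma_k>0$ such that
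$$
\gamma_k\leq2^{-|k|-2}\rho_1(R_{k-2}),\qquad4\gamma_k|\cL^a\chi_k|\leq\mu_k/2\ \text{ on }B_{R_{k+1}},\ a\in A .
$$
Set $\beta_k=\sum_{j<k}\gamma_j$ and $\epsilon_k=\frac14(\gamma_{k-1}\wedge\gamma_k)$. Note that $\beta_{k+1}\leq\rho_1(R_{k-2})$.

Adding $\beta_k+4\gamma_k\chi_k$ to a functional given by Lemma \ref{ball}, we get $V_k\in C^{1,2}(\cC)\cap\cR$ with bounded derivatives and
\begin{equation}\label{Vk}
|V_k-U-\beta_k-4\gamma_k\chi_k|\leq\epsilon_k,\qquad\cL^aV_k\leq-\ell+\mu_k\qquad\text{on }B_{R_{k+1}}.
\end{equation}
Let $D_k=\{\phi:\frac34R_k\leq|\phi(0)|<R_k\}$. On this set $\chi_k=1$ and $\chi_{k+1}=0$. Hence
$$
V_k-U\geq\epsilon_k\ \text{ on }B_{R_{k+1}},\qquad V_k-V_{k+1}\geq2\gamma_k\ \text{ on }B_{R_{k+1}}\cap D_k .
$$

\medskip
\emph{Step 2. Histories with large values.} Apply Lemma \ref{penalty} (ii), with $R=R_k$, to $V_k-U$ and to $V_k-V_{k+1}$. We obtain $\Gamma_k\in\mathcal G_{R_k}$ such that $I_k:=I_{\Gamma_k}$ satisfies
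\begin{equation}\label{Ik}
V_k+I_k\geq U\ \text{ on }\cO_{R_k},\qquad V_k+I_k\geq V_{k+1}+\gamma_k\ \text{ on }D_k .
\end{equation}
Since $\cL^aV_k+\ell$ is bounded on balls uniformly in $a$, we may enlarge $\Gamma_k$ so that also
\begin{equation}\label{Gk}
\Gamma_k(\|\phi\|)\geq1\vee\big(\cL^aV_k(\phi)+\ell(\phi)\big)\qquad\text{if }\|\phi\|\geq R_{k+1},\ a\in A .
\end{equation}
Define $P_k=V_k+\sum_{i\geq k}I_i$ on $\cO_{R_k}$, and $P_k=+\infty$ elsewhere. The sum is locally finite because $I_i=0$ on $B_{R_i}$. Thus $P_k\in C^{1,2}(\cO_{R_k})$, and we have:
\begin{description}
\item{(P1)} $P_k\geq U+\sum_{i>k}I_i$ on $\cC$;
\item{(P2)} $P_k>P_{k+1}+\epsilon_{k+1}$ on $D_k$;
\item{(P3)} $\cL^aP_k(\phi)\leq-\ell(\phi)+\rho_2(\|\phi\|)$ if $\phi\in\cO_{R_k}$ and $\|\phi\|\geq R_{k-2}$;
\item{(P4)} $P_k+\epsilon_k\leq U+\beta_k+\gamma_k/2<P_j$ on $B_{R_{k-1}}$, for all $j>k$.
\end{description}
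Properties (P1) and (P2) follow from (\ref{Ik}). Property (P3) follows from Lemma \ref{penalty} (i), together with (\ref{Vk}) if $\|\phi\|\leq R_{k+1}$ and (\ref{Gk}) otherwise. For (P4), note that $\chi_k$ and all $I_i$ with $i\geq k$ vanish on $B_{R_{k-1}}$. Then use (\ref{Vk}) and $\beta_j-\epsilon_j\geq\beta_k+\frac34\gamma_k$.

\medskip
\emph{Step 3. Gluing.} Let $(\xi_k)_{k\in\mathbb Z}$ be independent random variables with a smooth density supported in $[0,1]$. Put $V(0)=U(0)$ and
$$
V(\phi)=\E\inf_{k\in\mathbb Z}\big(P_k(\phi)+\epsilon_k\xi_k\big),\qquad\phi\neq0 .
$$
By (P1), $V\geq U$. If $R_{k-2}<\|\phi\|\leq R_{k-1}$, then (P4) gives $V(\phi)-U(\phi)\leq\beta_{k+1}\leq\rho_1(\|\phi\|)$. In particular, $V$ is continuous at $0$.

Call $k$ \emph{idle} at $\phi$ if $P_k(\phi)>P_j(\phi)+\epsilon_j$ for some $j$. An idle index never attains the infimum. Fix $\phi^0\neq0$. On a small neighborhood $\mathcal V$ of $\phi^0$, the following three statements hold.

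First, by (P4), there is an index $j$ such that $P_j$ is bounded on $\mathcal V$ and $P_k>P_j+\epsilon_j$ for all $k>j$.

Second, the same inequality holds for all sufficiently negative $k$. Indeed, there are $s_0\in(0,r)$ and $d>0$ such that $\|S_s\phi\|\geq d$ for $s\leq s_0$ and $\phi\in\mathcal V$. By (\ref{Gk}), $I_i\geq s_0$ on $\mathcal V$ whenever $R_{i+1}\leq d$. By (P1), $P_k\to\infty$ uniformly on $\mathcal V$ as $k\to-\infty$.

Third, every $k$ with $R_k\leq|\phi^0(0)|$ is idle. Indeed, we may assume $|\phi(0)|\geq\frac34|\phi^0(0)|$ on $\mathcal V$, and then either $P_k(\phi)=\infty$ or (P2) applies.

Hence on $\mathcal V$ the infimum is a minimum over a finite set $\mathcal J$ of indices with $\phi^0\in\cO_{R_k}$. Near $\phi^0$ we thus have
$$
V=M\big((P_k)_{k\in\mathcal J}\big),\qquad M(y)=\E\min_{k\in\mathcal J}(y_k+\epsilon_k\xi_k).
$$
The function $M$ is smooth and concave, and $\partial_kM$ is the probability that $k$ attains the minimum. So $V$ is of class $C^{1,2}$ near $\phi^0$. By (\ref{chain}), $\cL^aV(\phi^0)$ is at most a convex combination of the numbers $\cL^aP_k(\phi^0)$ with $k$ not idle at $\phi^0$. For such $k$, (P4) applied to $k-1$ shows that $\|\phi^0\|>R_{k-2}$. Now (P3) gives the required inequality.
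\end{proof}

\section{Lyapunov--Krasovskii functionals: Converse theorems}

\begin{definition}\label{ugas}
Equation (\ref{state}) is \emph{uniformly globally asymptotically stable in probability} if no solution explodes and the function
$$
\Pi(b,R,T)=\sup_{\phi\in B_b,\,a(\cdot)}P\Big(\sup_{t\geq T}\|X_t^{\phi,a}\|\geq R\Big)
$$
satisfies:
\begin{description}
\item{(S1)} $\Pi(b,R,0)\to0$ as $b\to0$, for every $R>0$;
\item{(S2)} $\Pi(b,R,0)\to0$ as $R\to\infty$, for every $b>0$;
\item{(S3)} $\Pi(b,R,T)\to0$ as $T\to\infty$, for all $b,R>0$.
\end{description}
\end{definition}

\begin{theorem}\label{main}
Under Hypothesis \ref{hyp} (i), the following are equivalent.
\begin{description}
\item{(i)} Equation (\ref{state}) is uniformly globally asymptotically stable in probability.
\item{(ii)} There are $V\in C(\cC)\cap C^{1,2}(\cC\setminus\{0\})$, $\alpha_1,\alpha_2\in\mathcal K_\infty$ and $\alpha_3\in\mathcal P$ satisfying (\ref{LK}).
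\end{description}
Moreover, $V$ can be chosen so that for every $r_0<r$ there is $\alpha\in\mathcal K_\infty$ with $V(\phi)\geq\alpha(\|\phi\|_{r_0})$ on $\cC$.
\end{theorem}
\begin{proof}
We assume (i) in Steps 1 and 2, and (ii) in Step 3.

\medskip
\emph{Step 1. Auxiliary functionals.} For $b>0$ let $q_b(s)=1\wedge(2s/b-1)^+$ and
$$
U_b(\phi)=\sup_{a(\cdot)}\E\Big[1-\exp\Big(-\int_0^\infty q_b(\|X_t\|)\,dt\Big)\Big].
$$
This is the functional of Lemma \ref{dpp} with $q=c=q_b(\|\cdot\|)$. Replacing $\infty$ by $T$ changes the expectations on $B_R$ by at most $\Pi(R,b/2,T)$. For finite $T$ they are uniformly equicontinuous on $B_R$, by (S2) and (\ref{E2}). In view of (S3), Lemma \ref{dpp} applies, and $U_b\in\cR$.

Clearly $U_b(0)=0$. Since $\|X_t\|\geq\|\phi\|_{r_0}$ for $t\leq r-r_0$, we have
\begin{equation}\label{Ub}
U_b(\phi)\leq\Pi(\|\phi\|,b/2,0),\qquad U_b(\phi)\geq1-e^{r_0-r}\ \text{ if }\|\phi\|_{r_0}\geq b .
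\end{equation}
The function $d_b(R)=1-\sup_{B_R}U_b$ is continuous and nonincreasing. It is positive, because $d_b(R)\geq\frac12e^{-T}$ when $\Pi(R,b/2,T)\leq\frac12$.

Let $t\leq1$, and let $\Omega_t$ be the event that $|X(s)-\phi(0)|<\frac12$ on $[0,t]$. On this event $\|X_t\|\leq\|X_s\|+1$ for $0\leq s\leq t$. From (\ref{DPP}) and $\Lambda(t)\leq1$ we get
\begin{equation}\label{decay}
\begin{split}
U_b(\phi)-\E\, U_b(X_t)&\geq\E\big[(1-e^{-\Lambda(t)})(1-U_b(X_t))\big]\\
&\geq\frac12\,\E\Big[\mathbf 1_{\Omega_t}\int_0^tq_b(\|X_s\|)\,d_b(\|X_s\|+1)\,ds\Big].
\end{split}
\end{equation}

\medskip
\emph{Step 2. Proof of (ii).} By (S2) and (\ref{Ub}) there are $b_j\uparrow\infty$ such that $U_{b_j}\leq2^{-j}$ on $B_j$. Define
$$
U=\sum_{j\geq1}\big(2^{-j}U_{1/j}+U_{b_j}\big),\qquad
\alpha_3(s)=\sum_{j\geq1}2^{-j-2}q_{1/j}(s)\,d_{1/j}(s+1).
$$
The first series converges uniformly on balls, so $U\in\cR$. The function $\alpha_3$ is bounded and belongs to $\mathcal P$. Sum the inequalities (\ref{decay}) and remove the indicator by means of (\ref{E1}). This gives (\ref{diss}) with $\ell=2\alpha_3(\|\cdot\|)$. Theorem \ref{smoothing}, with $\rho_1(s)=s$ and $\rho_2=\alpha_3$, provides $V$ with $\cL^aV\leq-\alpha_3(\|\cdot\|)$ away from $0$.

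The function $s\mapsto\sup_{B_s}V$ is finite, nondecreasing and tends to $0$ at $0$. It therefore has a majorant $\alpha_2\in\mathcal K_\infty$. By (\ref{Ub}), with $s=\|\phi\|_{r_0}$,
$$
V(\phi)\geq U(\phi)\geq(1-e^{r_0-r})\sum_{j\geq1}\big(2^{-j}\mathbf 1_{\{s\geq1/j\}}+\mathbf 1_{\{s\geq b_j\}}\big).
$$
The right side is nondecreasing, unbounded and positive for $s>0$, so it has a minorant in $\mathcal K_\infty$. The case $r_0=0$ gives $\alpha_1$.

\medskip
\emph{Step 3. Proof of (i).} A solution whose segment reaches $0$ stays there. Let $\phi\neq0$, and let $\tau_N$ be the exit time of $\|X_t\|$ from $(1/N,N)$. By Lemma \ref{ito}, the process
\begin{equation}\label{superm}
V(X_t)+\int_0^t\alpha_3(\|X_s\|)\,ds,
\end{equation}
stopped at $\tau_N$, is a nonnegative local supermartingale, hence a supermartingale. When $\|X_t\|$ first reaches a level $R>\|\phi\|$, we have $|X(t)|=R$ and so $V(X_t)\geq\alpha_1(R)$. Apply the maximal inequality and let $N\to\infty$. It follows that no solution explodes, and that
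$$
\Pi(b,R,0)\leq\alpha_2(b)/\alpha_1(R),\qquad b<R .
$$
This proves (S1) and (S2). By Fatou's lemma, (\ref{superm}) is a supermartingale without stopping, and so is $V(X_t)$.

Let $0<\delta<R$ and $R'>b\vee\delta$, and let $\tau$ be the first time at which $\|X_t\|\leq\delta$. If $\sup_{t\geq T}\|X_t\|\geq R$, then one of three events occurs: $\|X_t\|$ reaches $R'$; it stays in $[\delta,R']$ during $[0,T]$; or $\tau\leq T$ and $\sup_{t\geq\tau}\|X_t\|\geq R$. Hence
$$
\Pi(b,R,T)\leq\frac{\alpha_2(b)}{\alpha_1(R')}+\frac{\alpha_2(b)}{T\min_{[\delta,R']}\alpha_3}+\frac{\alpha_2(\delta)}{\alpha_1(R)} .
$$
Letting $T\to\infty$, and then $R'\to\infty$ and $\delta\to0$, we obtain (S3).
\end{proof}

\begin{remark}\rm
Uniformity cannot be omitted from (i). Even for deterministic delay equations, global asymptotic stability need not be uniform \cite{mh}, whereas (ii) always implies uniformity.
\end{remark}

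We turn to exponential stability.

\begin{theorem}\label{exp}
Let Hypothesis \ref{hyp} (i), (ii) hold, and let $p>0$. The following are equivalent.
\begin{description}
\item{(i)} There are $K,\nu>0$ such that $\E\|X_t^{\phi,a}\|^p\leq Ke^{-\nu t}\|\phi\|^p$ for all $t\geq0$, $\phi$ and $a(\cdot)$.
\item{(ii)} There are $V\in C(\cC)\cap C^{1,2}(\cC\setminus\{0\})$ and $k_1,k_2,k_3>0$ such that
$$
k_1|\phi(0)|^p\leq V(\phi)\leq k_2\|\phi\|^p,\qquad\cL^aV(\phi)\leq-k_3\|\phi\|^p,\qquad\phi\neq0,\ a\in A .
$$
\end{description}
\end{theorem}
\begin{proof}
Assume (i), and let $U(\phi)=\sup_{a(\cdot)}\E\int_0^\infty\|X_t\|^pdt$. For $0\leq r_0<r$,
$$
(r-r_0)\|\phi\|_{r_0}^p\leq U(\phi)\leq(K/\nu)\|\phi\|^p .
$$
The tails of the integrals are uniformly small on balls. Together with (\ref{E3}), this shows that Lemma \ref{dpp} applies with $q=0$ and $c=\|\cdot\|^p$. Hence $U\in\cR$, and (\ref{diss}) holds with $\ell=\|\cdot\|^p$. Theorem \ref{smoothing}, with $\rho_1(s)=\rho_2(s)=s^p/2$, gives (ii).

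Assume (ii), and put $\nu=k_3/k_2$. As in Step 3 above, $e^{\nu t}V(X_t)$ and $V(X_t)+k_3\int_0^t\|X_s\|^pds$ are supermartingales. Therefore
$$
k_3\,\E\int_t^\infty\|X_s\|^p\,ds\leq\E\, V(X_t)\leq k_2e^{-\nu t}\|\phi\|^p .
$$
For $t\geq r$, choose $\theta\in[t-r,t]$ with $|X(\theta)|=\|X_t\|$. Then $\|X_s\|\geq\|X_t\|$ for $s\in[\theta,\theta+r]$, so $r\|X_t\|^p\leq\int_{t-r}^\infty\|X_s\|^pds$. This proves (i) for $t\geq r$. For $t\leq r$, use (\ref{E3}) with $\psi=0$.
\end{proof}

The theorem does not include power bounds on the derivatives of $V$, which are available for smooth coefficients without delay \cite[Theorem 5.12]{kha}.

Our last result shows that the restriction $r_0<r$ in Theorem \ref{main} is necessary, whatever the equation. The obstruction is of the same kind as the one in \cite{kur54}.

\begin{theorem}\label{sharp}
If $V\in C(\cC)\cap C^{1,2}(\cC\setminus\{0\})$ and $V(0)=0$, then $\inf_{\|\phi\|=1}V(\phi)\leq0$.
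\end{theorem}
\begin{proof}
Fix a unit vector $e_1$, $\mu\in(0,1)$ and $\epsilon\in(0,r)$. For $s\in[0,r)$ and a continuous nondecreasing $y:[0,s]\to[\mu,1]$ with $y(0)=\mu$, put
$$
\phi^y(\theta)=y\big((s-r-\theta)^+\big)e_1,\qquad\theta\in[-r,0].
$$
Then $\|\phi^y\|=y(s)$, and for $t\leq s$ the segment $S_t\phi^y$ corresponds to the restriction of $y$ to $[0,s-t]$. Let $\mathcal Y$ be the set of those $y$ for which
$$
s\leq\epsilon(y(s)-\mu),\qquad V(\phi^y)\leq V(\mu e_1)+\epsilon(y(s)-\mu),
$$
ordered by extension. It contains the function with $s=0$. The union of a chain, extended by continuity to its right endpoint, belongs to $\mathcal Y$ because $V$ is continuous. By Zorn's lemma, $\mathcal Y$ has a maximal element $y$.

Suppose that $y(s)<1$. Choose $0<\delta<\min\{1-y(s),\mu/2\}$ and $K\geq1$ such that $|\partial_tV|\leq K$ within distance $2\delta$ of $\phi^y$. Extend $y$ linearly to a function $y'$ on $[0,s+h]$ with $y'(s+h)=y(s)+\delta$. For small $h$, all segments $S_t\phi^{y'}$, $0\leq t\leq h$, are within distance $2\delta$ of $\phi^y$, and $S_h\phi^{y'}=\phi^y$. Hence $V(\phi^{y'})\leq V(\phi^y)+Kh$. If also $Kh\leq\epsilon\delta$, then $y'\in\mathcal Y$, which contradicts maximality.

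Thus $\|\phi^y\|=1$ and $V(\phi^y)\leq V(\mu e_1)+\epsilon$. Let $\mu$ and $\epsilon$ tend to $0$.
\end{proof}

\end{document}
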